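\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\one}{\mathbf{1}}
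\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\htimes}{\mathbin{\hat{\times}}}
\newcommand{\coalg}[1]{#1\text{-}\mathbf{coalg}}
\newcommand{\alg}[1]{#1\text{-}\mathbf{alg}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Existence and coherence of monoidal algebraic model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riehl's cellularity theorem makes a monoidal model structure algebraic when the pushout-products of its generators are cellular. We extend that theorem to any number of variables and to generators subject to relations, and we determine how far its hypothesis can be removed. Every cofibrantly generated monoidal model category that permits the small object argument admits a monoidal algebraic model structure that is maximally coherent and associative. For symmetric structures we give necessary and sufficient conditions at each level of coherence; simplicial sets satisfy all of them and chain complexes of abelian groups satisfy none. Cofibrant generation cannot be weakened to accessibility: we construct an accessible monoidal model category with no monoidal algebraic model structure at all.
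\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an algebraic model structure \cite{Rie11}, being a cofibration or a fibration is witnessed by data. The two weak factorization systems are refined to \emph{algebraic weak factorization systems} (\emph{awfs}) $(\bC_t,\bF)$ and $(\bC,\bF_t)$, joined by a comparison map $\xi$. The witnesses are the coalgebras for the comonads and the algebras for the monads. They supply canonical solutions to lifting problems, and they allow certain colimits of cofibrations to be recognized as cofibrations.

Riehl \cite{Rie13} extended this theory to closed monoidal categories. A \emph{monoidal algebraic model structure} lifts the pushout-product to three functors
\begin{gather*}
\coalg{\bC}\times\coalg{\bC}\to\coalg{\bC},\\
\coalg{\bC_t}\times\coalg{\bC}\to\coalg{\bC_t},\qquad
\coalg{\bC}\times\coalg{\bC_t}\to\coalg{\bC_t},
\end{gather*}
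each a \emph{two-variable adjunction of awfs}. Her cellularity and uniqueness theorems say that, for awfs generated by small categories of arrows, such lifts amount to coalgebra structures on the pushout-products of the generators. Whether these exist has to be decided case by case. For simplicial sets this is done by an analysis of horn fillers, and the resulting structure is not \emph{maximally coherent}: a product of two trivial cofibrations receives two different witnesses. Associativity, which involves three variables, is not treated there. In this paper we ask which monoidal model categories admit a monoidal algebraic model structure, and how coherent it can be made.

Our first result strengthens the cellularity and uniqueness theorems themselves. Theorem \ref{cellthm} holds in any number of variables, makes no smallness assumption, and allows the generators to satisfy relations with respect to composition. It therefore covers the awfs generated by double categories, which by \cite{BG} include all accessible awfs on locally presentable categories.

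We then remove the cellularity hypothesis. Theorem \ref{existthm} states that \emph{every cofibrantly generated monoidal model category that permits the small object argument admits a maximally coherent, associative monoidal algebraic model structure}, which is unital when the unit is cofibrant. This applies to every combinatorial monoidal model category, and it has an enriched counterpart. The construction keeps the model structure and replaces the generators by the words in them. In particular, the incoherence found for simplicial sets comes from the choice of generators.

Symmetry is not automatic. Theorem \ref{symthm} shows that a symmetric structure in the sense of \cite{Rie13} exists if and only if quotients of iterated pushout-products of cofibrations by $2$-groups of permutations are cofibrations. It gives similar exact criteria when maximal coherence, associativity, or both are also required. Simplicial sets pass all of these tests. Chain complexes over a commutative ring $R$ admit a symmetric structure if and only if $R/2R$ is projective, and a symmetric, associative, maximally coherent one if and only if $R$ is a $\mathbb{Q}$-algebra.

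Every accessible weak factorization system underlies an awfs, so one might expect the existence theorem to extend to accessible model categories. Theorem \ref{accthm} gives an exact criterion for an accessible monoidal algebraic model structure to exist, and shows that it can then be chosen maximally coherent and associative. But the expected extension is false. Theorem \ref{counterthm} exhibits \emph{an accessible symmetric monoidal model category that admits no monoidal algebraic model structure, accessible or otherwise}.

Several ideas come from earlier work. The strategy of extending one variable at a time is Riehl's. Treating the target of a multivariable adjunction as one more variable is the point of view of Cheng, Gurski and Riehl \cite{CGR}. Lifting operations for double categories, and with them the one-variable case of Theorem \ref{cellthm}, are due to Bourke and Garner \cite{BG}; see also \cite{Bou}, and see \cite{CS} for other principles that extend structure from generators to left maps. Our conditions on quotients are variants of those studied by Gorchinskiy and Guletski\u{\i} \cite{GG}, White \cite{Whi}, and Pavlov and Scholbach \cite{PS} in connection with symmetric powers and commutative monoids. What is new here is their equivalence with the existence of algebraic structure.

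In \S\ref{prelimsec} we recall what is needed about awfs. In \S\ref{cellsec} we prove the multivariable cellularity theorem, and in \S\ref{cohsec} we deduce the existence theorem. Symmetric structures are treated in \S\ref{symsec}. Accessible model structures and the counterexample occupy \S\ref{accsec}.

\section{Preliminaries on generators and lifting functions}\label{prelimsec}

All ambient categories are locally small, complete and cocomplete. We write $\M^\two$ for the arrow category of $\M$.

\subsection{Systems of arrows}

The following notion lets us handle sets, categories and double categories of generators at once.

\begin{defn}
A \emph{system of arrows} in $\M$ is a category $\J$, possibly large, with a functor $U\colon\J\to\M^\two$ and a collection of \emph{relations}. A relation is a triple $(j,k,l)$ of objects with $Ul=Uk\circ Uj$.

A \emph{$\J$-lifting function} for an arrow $f$ chooses a diagonal filler $\phi(j,u,v)$ for each square $(u,v)\colon Uj\to f$, naturally in $j\in\J$, in such a way that
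\[\phi(l,u,v)=\phi\bigl(k,\phi(j,u,v\circ Uk),v\bigr)\]
for every relation $(j,k,l)$. Arrows equipped with lifting functions, and squares that preserve the chosen fillers, form a category $\J^\boxslash$.
\end{defn}

A category of arrows is a system with no relations. A double category over the double category of squares in $\M$ gives a system whose objects are the vertical arrows, with one relation for each composable pair. In these two cases $\J^\boxslash$ is the category of \cite{Gar} and of \cite{BG}, respectively.

\subsection{Algebraic weak factorization systems}

An awfs $(\bL,\bR)$ on $\M$ is a functorial factorization $f=Rf\circ Lf$ together with a comonad structure on $L$ and a monad structure on $R$, related by a distributive law. The retracts of coalgebras and the retracts of algebras form its \emph{underlying weak factorization system}. Any square from a coalgebra to an algebra has a canonical filler. The notion is self-dual: $(\bR,\bL)$ is an awfs on $\M^\op$.

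We use the following standard facts and their duals \cite{BG,Rie11}. The forgetful functor $\coalg{\bL}\to\M^\two$ creates colimits. A pushout of a coalgebra has a unique coalgebra structure for which the pushout square is a coalgebra morphism. Composable coalgebras $j,k$ have a composite coalgebra $k\bullet j$, and the square $(1,k)\colon j\to k\bullet j$ is a coalgebra morphism. We regard $\coalg{\bL}$ as a system of arrows with the relations $(j,k,k\bullet j)$.

\begin{thm}[Bourke--Garner {\cite[\S6]{BG}}; see also \cite{Bou}]\label{bgthm}
For any awfs $(\bL,\bR)$, the canonical fillers define an isomorphism $\alg{\bR}\cong(\coalg{\bL})^\boxslash$ over $\M^\two$.
\end{thm}

By duality, the canonical filler against a composite of two algebras is found by lifting against them in turn.

\begin{defn}\label{gendefn}
A system $\J$ \emph{generates} $(\bL,\bR)$ if it comes with a relation-preserving functor $\eta\colon\J\to\coalg{\bL}$ over $\M^\two$ such that restricting the canonical fillers along $\eta$ gives an isomorphism $\alg{\bR}\cong\J^\boxslash$.
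\end{defn}

Thus every awfs is generated by its own coalgebras. We say that $\M$ \emph{permits the small object argument} if it satisfies the hypotheses of Garner's theorem \cite{Gar}, as every locally presentable category does. We use only the conclusion of that theorem: every small category of arrows in $\M$ generates an awfs.

A functorial factorization on a locally presentable category is \emph{accessible} if it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. On such a category, the awfs generated by a small category is accessible, and the accessible awfs are exactly those generated by small double categories \cite{BG}.

\section{The multivariable cellularity theorem}\label{cellsec}

We first describe multivariable adjunctions of awfs in a way that treats all the variables, including the target, alike. The cellularity and uniqueness theorems then follow from a single lemma.

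\subsection{Lifting operations}

Let $n\geq1$, and let $T\colon\M_1\times\dots\times\M_n\to\N$ be an \emph{$n$-variable adjunction}, that is, a functor with a right adjoint in each variable separately. Put $\M_0=\N^\op$ and
\[H(A_0,\dots,A_n)=\N\bigl(T(A_1,\dots,A_n),A_0\bigr).\]
The functor $H$ is contravariant and representable in each of its $n+1$ variables.

Given arrows $j_p\colon A_p^0\to A_p^1$ in $\M_p$ for $0\leq p\leq n$, the sets $H(A_0^{e_0},\dots,A_n^{e_n})$ form a cube indexed by $e\in\{0,1\}^{n+1}$. A \emph{lifting problem} for $(j_0,\dots,j_n)$ is a compatible family of elements at the vertices $e\neq(1,\dots,1)$. A \emph{solution} is an element at $(1,\dots,1)$ that restricts to this family.

Fix $p$. By representability, the arrows $\mathbf{j}=(j_q)_{q\neq p}$ determine an $n$-cube in $\M_p$. Let $h_p(\mathbf{j})$ be the map from its initial vertex to the limit of its other vertices. Lifting problems are then the same as squares $j_p\to h_p(\mathbf{j})$, and solutions are the same as diagonal fillers. The arrow $h_0(\mathbf{j})$ is the iterated pushout-product $\hat T(j_1,\dots,j_n)$, read in $\N^\op$. The other $h_p(\mathbf{j})$ are pullback-homs.

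Suppose the $q$th arrow is a composite $l=kj$. A problem for $l$ restricts along $k$ to a problem for $j$. A solution of the latter, together with the original data, is a problem for $k$, and any solution of that problem solves the original one. We call this \emph{solving in two steps}.

\begin{defn}
Let $\J_p$ be a system of arrows in $\M_p$ for $0\leq p\leq n$. A \emph{lifting operation} on $(\J_0,\dots,\J_n)$ chooses a solution to every lifting problem for every tuple of objects, naturally in each variable. For each relation $(j,k,l)$ in each $\J_q$, the chosen solution for $l$ must be the one found in two steps from the chosen solutions for $j$ and $k$.
\end{defn}

Solving in two steps has a simple meaning for $h_p$ when $p\neq q$. Fix the arrows in the variables other than $p$ and $q$. Each object $A$ of $\M_q$ then gives an $(n-1)$-cube in $\M_p$. Write $X(A)$ for its initial vertex and $Y(A)$ for the limit of the other vertices. For $j\colon A\to B$, the arrow $h_p(j)$ is $X(B)\to X(A)\times_{Y(A)}Y(B)$. If $k\colon B\to C$ and $l=kj$, then $h_p(l)$ factors as
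\begin{equation}\label{factor}
X(C)\xrightarrow{\ h_p(k)\ }X(B)\times_{Y(B)}Y(C)\xrightarrow{\ g\ }X(A)\times_{Y(A)}Y(C),
\end{equation}
where $g$ is a pullback of $h_p(j)$. Solving in two steps means lifting first against $g$, by way of $h_p(j)$, and then against $h_p(k)$.

\begin{lem}\label{keylem}
Fix $p$, and suppose that $\J_p$ generates an awfs $(\bL_p,\bR_p)$. Lifting operations on $(\J_0,\dots,\J_n)$ correspond bijectively to choices of an $\bR_p$-algebra structure on $h_p(\mathbf{j})$, for each $\mathbf{j}\in\prod_{q\neq p}\J_q$, such that for every $q\neq p$:
\begin{enumerate}[\upshape(a)]
\item the squares induced by morphisms of $\J_q$ are algebra morphisms;
\item for each relation $(j,k,l)$ in $\J_q$, the algebra $h_p(l)$ is the composite \eqref{factor} of the algebra $h_p(k)$ with the pullback of the algebra $h_p(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
A choice of solutions that is natural and respects relations in the $p$th variable is a $\J_p$-lifting function on each $h_p(\mathbf{j})$. By Definition \ref{gendefn}, this is an algebra structure on each $h_p(\mathbf{j})$.

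Naturality in the $q$th variable says that the squares in (a) preserve the $\J_p$-lifting functions. By Definition \ref{gendefn} again, this says that they are algebra morphisms.

The canonical fillers for the composite algebra in (b) are the solutions found in two steps. So compatibility with $(j,k,l)$ says that the two algebra structures in (b) have the same $\J_p$-lifting function, which is to say that they are equal.
\end{proof}

The description in Lemma \ref{keylem} does not mention $\J_p$. This has the following consequence.

\begin{prop}\label{cyclicprop}
If $\J_p$ generates $(\bL_p,\bR_p)$ for $0\leq p\leq n$, then every lifting operation on $(\J_0,\dots,\J_n)$ is the restriction of a unique lifting operation on $(\coalg{\bL_0},\dots,\coalg{\bL_n})$.
\end{prop}

\begin{proof}
Fix $p$ and arbitrary systems in the other variables. Apply Lemma \ref{keylem} to $\J_p$ and, using Theorem \ref{bgthm}, to $\coalg{\bL_p}$. The two bijections commute with restriction along $\eta\colon\J_p\to\coalg{\bL_p}$, so this restriction is a bijection on lifting operations. Now replace the variables one at a time.
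\end{proof}

\subsection{Multivariable adjunctions of awfs}

Let $(\bL,\bR)$ be an awfs on $\N$, and let $\J_1,\dots,\J_n$ be systems in $\M_1,\dots,\M_n$. Call a lift $\J_1\times\dots\times\J_n\to\coalg{\bL}$ of $\hat T$ \emph{multiplicative} if, for each relation $(j,k,l)$ in each variable, the coalgebra $\hat T(\dots,l,\dots)$ is the composite of the pushout of $\hat T(\dots,j,\dots)$ with $\hat T(\dots,k,\dots)$. By Lemma \ref{keylem} with $p=0$, multiplicative lifts are the same as lifting operations on $((\alg{\bR})^\op,\J_1,\dots,\J_n)$.

\begin{defn}
Given awfs $(\bL_p,\bR_p)$ on $\M_p$ for $1\leq p\leq n$, an \emph{$n$-variable adjunction of awfs} over $T$ is a multiplicative lift
\[\coalg{\bL_1}\times\dots\times\coalg{\bL_n}\to\coalg{\bL}.\]
\end{defn}

For $n=1$ this is a double functor of coalgebras over a left adjoint, and hence an adjunction of awfs \cite[\S6]{Rie11}. Over the identity functor it is a morphism of awfs. For $n=2$, Riehl's composition criterion \cite[\S5.3]{Rie13} states that a lift of the pushout-product specifies a two-variable adjunction of awfs in her sense if and only if, in each variable, the solutions for a composite coalgebra are found in two steps. So the two definitions agree.

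\begin{thm}[Cellularity and Uniqueness Theorem]\label{cellthm}
Suppose that the system $\J_p$ generates $(\bL_p,\bR_p)$ for $1\leq p\leq n$, and let $(\bL,\bR)$ be any awfs on $\N$. Restriction to the generators is a bijection between $n$-variable adjunctions of awfs over $T$ and multiplicative lifts
\[\J_1\times\dots\times\J_n\to\coalg{\bL}\]
of $\hat T$.
\end{thm}

\begin{proof}
Apply Proposition \ref{cyclicprop} with $\J_0=(\alg{\bR})^\op$.
\end{proof}

When there are no relations, every lift is multiplicative. For $n=2$ and small categories of generators we recover the theorems of \cite[\S6]{Rie13}.

\begin{lem}\label{complem}
Multivariable adjunctions of awfs are closed under permuting the variables, fixing a variable at a coalgebra with initial domain, and substituting one of them into a variable of another.
\end{lem}

\begin{proof}
The first two claims are immediate. Suppose that $S$ is substituted into the $p$th variable of $T$. The pushout-product of the composite is the composite of the pushout-products, so the lifts compose. Consider a lifting problem for the composite.

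If the variables of $S$ are held fixed, it is a problem for $T$ whose $p$th entry is a fixed coalgebra. So the chosen solutions respect the relations in the remaining variables of $T$. If instead those variables and the target algebra are held fixed, it is a problem for $S$ against the fixed algebra $h_p(\mathbf{j})$ of Lemma \ref{keylem}. Its chosen solution is the one chosen by $S$, so the relations in the variables of $S$ are respected too.
\end{proof}

\begin{cor}\label{isocor}
In the situation of Theorem \ref{cellthm}, suppose given adjunctions of awfs over $T$ and $T'$, and a natural isomorphism $\theta\colon T\cong T'$. If $\hat\theta$ is a coalgebra morphism at every tuple of generators, then it is a coalgebra morphism at every tuple of coalgebras.
\end{cor}

\begin{proof}
Transport the first adjunction of awfs along $\theta$. The result agrees with the second on generators, and hence everywhere by Theorem \ref{cellthm}.
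\end{proof}

\section{Coherent monoidal algebraic model structures}\label{cohsec}

By Corollary \ref{isocor}, a coherence condition holds as soon as it holds on generators. We now choose generators for which the conditions hold by construction.

\subsection{Levels of coherence}

A \emph{monoidal model category} $\M$ is a closed monoidal category, not necessarily symmetric, with a model structure that satisfies the pushout-product axiom and the unit axiom \cite{Hov}. The pushout-product $\hot$ is a closed monoidal structure on $\M^\two$ with unit $\emptyset\to\one$. It is symmetric when $\otimes$ is.

\begin{defn}\label{proddefn}
Let $\iota\colon\A_t\to\A$ be a functor over $\M^\two$. A \emph{product} on $\iota$ consists of lifts
\[\A\times\A\to\A,\qquad\A_t\times\A\to\A_t,\qquad\A\times\A_t\to\A_t\]
of $\hot$, all written $x\cdot y$. The product is
\begin{itemize}
\item \emph{maximally coherent} if $\iota(s\cdot x)=\iota s\cdot x$, $\iota(x\cdot s)=x\cdot\iota s$ and $s\cdot\iota s'=\iota s\cdot s'$ for all objects $x\in\A$ and $s,s'\in\A_t$;
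\item \emph{associative} if the associator of $\hot$ lifts to a morphism $(x\cdot y)\cdot z\to x\cdot(y\cdot z)$ whenever at most one of $x,y,z$ is in $\A_t$ and the others are in $\A$;
\item \emph{unital} if there is an object $e\in\A$ over $\emptyset\to\one$ such that the unitors lift to morphisms $e\cdot x\to x$ and $x\cdot e\to x$ for all $x$ in $\A$ or $\A_t$;
\item \emph{symmetric}, when $\M$ is symmetric, if the symmetry lifts to a morphism $x\cdot y\to y\cdot x$ whenever at most one of $x,y$ is in $\A_t$.
\end{itemize}
\end{defn}

A \emph{monoidal algebraic model structure} on the monoidal model category $\M$ has two parts. The first is a morphism of awfs $\xi\colon(\bC_t,\bF)\to(\bC,\bF_t)$ whose underlying weak factorization systems are those of the given model structure. The second is a product on $\xi_*\colon\coalg{\bC_t}\to\coalg{\bC}$ whose three functors are two-variable adjunctions of awfs. This is the definition of \cite[\S8]{Rie13}; the unit condition imposed there is the unit axiom of $\M$, which does not depend on the choice of cofibrant replacement. The terms ``maximally coherent'' and ``symmetric'' also have the same meaning as in that paper.

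The forgetful functors on coalgebras are faithful, so lifted constraints automatically satisfy the pentagon, triangle and hexagon axioms. For an associative and unital structure, $\coalg{\bC}$ is therefore a monoidal category that acts on both sides of $\coalg{\bC_t}$. In particular, cofibrant replacement is then a monoidal comonad.

\begin{prop}\label{freeprop}
Let $\M$ be a monoidal model category that permits the small object argument. Let $\iota\colon\W_t\to\W$ be a functor between small categories over $\M^\two$, equipped with a product. Suppose that the arrows admitting a $\W$-lifting function are exactly the trivial fibrations, and that those admitting a $\W_t$-lifting function are exactly the fibrations.

Then the awfs generated by $\W_t$ and $\W$ are part of a monoidal algebraic model structure on $\M$. It has each property in Definition \ref{proddefn} that the product on $\iota$ has.
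\end{prop}

\begin{proof}
Let $\eta_t\colon\W_t\to\coalg{\bC_t}$ and $\eta\colon\W\to\coalg{\bC}$ exhibit the generated awfs. By hypothesis, their underlying weak factorization systems are those of $\M$. By Theorem \ref{cellthm} with $n=1$, there is a morphism of awfs $\xi$ with $\xi_*\eta_t=\eta\iota$. By Theorem \ref{cellthm} with $n=2$, the three functors of the product, followed by $\eta$ or $\eta_t$, extend to two-variable adjunctions of awfs. Thus we have a monoidal algebraic model structure for which $\eta$ and $\eta_t$ preserve products.

Each clause of Definition \ref{proddefn} compares two lifted functors along an identity, an associator, a unitor or the symmetry. By Lemma \ref{complem}, both functors are adjunctions of awfs in at most three variables. If the clause holds for $\iota$, then applying $\eta$ or $\eta_t$ shows that it holds on generators. It then holds everywhere by Corollary \ref{isocor}.
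\end{proof}

\subsection{The existence theorem}\label{wordssec}

Let $\I$ and $\J$ be small categories of arrows in $\M$. A \emph{letter} is an object of $\I\sqcup\J$, and a \emph{word} is a nonempty bracketed string of letters. If $\one$ is cofibrant, words may also contain a symbol $e$, which does not count as a letter.

The words are the objects of a small category $\W$. A morphism from a word with letters $a_1,\dots,a_n$ to a word with letters $b_1,\dots,b_n$ is a list of morphisms $a_k\to b_k$ in $\I\sqcup\J$. There are no morphisms between words with different numbers of letters. Evaluate a word using $\hot$, sending $e$ to $\emptyset\to\one$. By Mac Lane's coherence theorem \cite{Mac}, this defines a functor $U\colon\W\to\M^\two$.

Let $\W_t\subset\W$ be the full subcategory of words that contain a letter from $\J$. Concatenation is a product on this inclusion. It is maximally coherent and associative, and it is unital if $\one$ is cofibrant.

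\begin{thm}[Existence Theorem]\label{existthm}
Every cofibrantly generated monoidal model category that permits the small object argument admits a maximally coherent and associative monoidal algebraic model structure. If the unit is cofibrant, the structure may also be taken to be unital.
\end{thm}

\begin{proof}
Let $\I$ and $\J$ be sets of generating cofibrations and generating trivial cofibrations, and form $\W_t\subset\W$. Both categories are equivalent to discrete ones. Hence an arrow has a $\W$-lifting function if and only if it has the right lifting property against every $Uw$, and likewise for $\W_t$.

By the pushout-product axiom, each $Uw$ is a cofibration, and it is trivial when $w\in\W_t$. The one-letter words include $\I$ in $\W$ and $\J$ in $\W_t$. So the two lifting properties characterize the trivial fibrations and the fibrations, and Proposition \ref{freeprop} applies.
\end{proof}

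The same construction treats enriched model categories.

\begin{cor}
Let $\V$ be as in Theorem \ref{existthm}, with the structure constructed there. Let $\M$ be a cofibrantly generated $\V$-model category that permits the small object argument. Then $\M$ admits an algebraic model structure for which the tensor $\odot\colon\V\times\M\to\M$ is a maximally coherent algebraic Quillen two-variable adjunction. The associativity constraint of the action lifts to coalgebras, as does the unit constraint when $\one$ is cofibrant.
\end{cor}

\begin{proof}
Let $\I'$ and $\J'$ be generating sets for $\M$. Take as objects of $\W'$ the formal expressions $w_1\odot(\cdots(w_m\odot a))$ with $m\geq0$, $w_k\in\W$ and $a\in\I'\sqcup\J'$. Put a unique morphism between any two expressions with the same string of letters. Evaluation is a functor by the coherence theorem for bicategories \cite{MP}, applied to the action of $\V^\two$ on $\M^\two$. Let $\W'_t$ consist of the expressions containing a letter from $\J$ or $\J'$.

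As in the proof of Theorem \ref{existthm}, these two categories generate awfs for the model structure of $\M$. The formal action of $\W$ on $\W'$ satisfies the required conditions, and the argument of Proposition \ref{freeprop} extends them to coalgebras.
\end{proof}

\begin{rmk}\label{catrmk}
Changing the generators is necessary. Riehl shows that no structure on simplicial sets generated by the sphere and horn inclusions is maximally coherent \cite[\S8]{Rie13}.

The structure on $\Cat$ constructed in the same section is stated there to be maximally coherent, but it has the same defect. Let $j\colon\{0\}\to\{0\cong1\}$ be the generating trivial cofibration. As a $\bC$-coalgebra, $j$ is a pushout of $\emptyset\to\{1\}$ followed by a functor that is bijective on objects, and the pushout-product of this last functor with $j$ is invertible. By multiplicativity, one of the two $\bC_t$-coalgebra structures on $j\htimes j$ lifts the object $(1,1)$ by transporting the image of $(0,1)$, while the other transports the image of $(1,0)$. These lifts differ for the isofibration $\{0\cong1\}\to *$ whose chosen lifts are identities. Corollary \ref{ssetcor} recovers the statement with a larger category of generators.
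\end{rmk}

\section{Symmetric monoidal algebraic model structures}\label{symsec}

If the symmetry lifts to coalgebras, then groups of permutations act on products by coalgebra automorphisms, and the quotients are again coalgebras. We show that this is the only obstruction to symmetry. Throughout the section, $\M$ is a symmetric monoidal model category.

\subsection{Orbit conditions}

Let $(i_1,\dots,i_n)$ be a list of arrows with $n\geq1$, and let $G\leq\Sigma_n$ satisfy $i_{g(k)}=i_k$ for all $g\in G$ and all $k$. Then $G$ acts on $i_1\hot\cdots\hot i_n$. We call the colimit of this action in $\M^\two$ an \emph{orbit arrow} of the list. Consider two conditions.
\begin{itemize}
\item[(O)] The orbit arrows of any list of cofibrations are cofibrations.
\item[(O$_t$)] The orbit arrows of any list of cofibrations are cofibrations, and they are trivial when some entry of the list is trivial.
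\end{itemize}
Each condition may be imposed for all $G$, or only when $G$ is a $2$-group. For constant lists and $G=\Sigma_n$, condition (O$_t$) is the strong commutative monoid axiom \cite{GG,Whi}. General $G$ appear in the symmetroidality conditions of \cite{PS}.

\begin{thm}[Symmetry Theorem]\label{symthm}
Suppose that $\M$ is cofibrantly generated and permits the small object argument. Then $\M$ admits a monoidal algebraic model structure that is
\begin{enumerate}[\upshape(i)]
\item symmetric, if and only if \emph{(O)} holds for $2$-groups;
\item symmetric and maximally coherent, if and only if \emph{(O$_t$)} holds for $2$-groups;
\item symmetric and associative, if and only if \emph{(O)} holds for all $G$;
\item symmetric, associative and maximally coherent, if and only if \emph{(O$_t$)} holds for all $G$.
\end{enumerate}
In \emph{(iii)} and \emph{(iv)} the structure may be taken to be unital if $\one$ is cofibrant. Each condition may be tested on lists of generating cofibrations and generating trivial cofibrations. The ``only if'' statements hold for every symmetric monoidal model category.
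\end{thm}

The proof uses two lemmas.

\begin{lem}\label{gpdlem}
Let $U\colon\mathcal{G}\to\M^\two$ be a small groupoid of arrows. An arrow $f$ has a $\mathcal{G}$-lifting function if and only if it has the right lifting property against $Uw/G$ for every object $w$ and every subgroup $G\leq\Aut(w)$.
\end{lem}

\begin{proof}
Choose one object $w$ in each component. A lifting function amounts to an $\Aut(w)$-equivariant section, for each such $w$, of the map from $\M(\mathrm{cod}\,Uw,\mathrm{dom}\,f)$ to the set of squares $Uw\to f$. An equivariant map of sets has an equivariant section if and only if it is surjective on $G$-fixed points for every subgroup $G$: for the converse, lift one point of each orbit to a point fixed by its stabilizer. The $G$-fixed squares and fillers are the squares and fillers for $Uw/G$.
\end{proof}

\begin{lem}\label{treelem}
If a finite $2$-group $G$ acts on a nonempty finite set $S$, the action extends to a rooted binary tree with leaf set $S$.
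\end{lem}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. If the action is not transitive, split $S$ into two nonempty invariant subsets and join trees for them at a new root. If it is transitive and $|S|>1$, the stabilizer of a point $s$ lies in a subgroup $G_0$ of index $2$. Choose a $G_0$-invariant tree on $G_0s$, and join it to its translate by an element of $G\setminus G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symthm}]
\emph{Necessity.} Each entry of a list of cofibrations is a retract of its left factor, which is a $\bC$-coalgebra. In cases (ii) and (iv), use $\bC_t$-coalgebras for the trivial entries instead. Make the same choice for equal entries. An orbit arrow of the original list is then a retract of the corresponding orbit arrow of the list of coalgebras. Since colimits of coalgebras are created in $\M^\two$, it suffices to show that $G$ acts by coalgebra automorphisms on the product of these coalgebras, taken in some order and with some bracketing.

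In cases (ii) and (iv), this product may have several factors in $\coalg{\bC_t}$. We interpret it by setting $s\cdot s'=s\cdot\xi_*s'=\xi_*s\cdot s'$. By maximal coherence and induction, a bracketed product is unchanged if we single out any one of its $\bC_t$-factors and apply $\xi_*$ to the others. Consequently the symmetries, and in case (iv) the associators, lift however many $\bC_t$-factors they involve.

In cases (iii) and (iv), every permutation is a composite of associators and symmetries multiplied by identities, so $G$ acts by coalgebra automorphisms. In cases (i) and (ii), order and bracket the product according to a tree from Lemma \ref{treelem}. Each element of $G$ is then a composite of interchanges of the two branches at a node. These are symmetries multiplied by identities, and the same conclusion follows.

\emph{Sufficiency.} Let $\I$ and $\J$ be generating sets, and assume the relevant condition only for lists from $\I\sqcup\J$. We define a groupoid $\W$ whose objects are the words of \S\ref{wordssec}. In cases (iii) and (iv), a morphism is any bijection between the positions of the letters that preserves the letters. In cases (i) and (ii), we omit the symbol $e$ and allow only the bijections induced by isomorphisms of the underlying rooted binary trees; the automorphism groups are then $2$-groups. Evaluation is a functor $U\colon\W\to\M^\two$ by the coherence theorem for symmetric monoidal categories \cite{Mac}. By (O) and Lemma \ref{gpdlem}, the arrows with $\W$-lifting functions are exactly the trivial fibrations.

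In cases (ii) and (iv), let $\W_t\subset\W$ be the full subgroupoid of words containing a letter from $\J$. By (O$_t$) and Lemma \ref{gpdlem}, the arrows with $\W_t$-lifting functions are exactly the fibrations.

In cases (i) and (iii), let $\W_t$ be the groupoid of words with one marked occurrence of a letter $j\in\J$, with morphisms preserving the mark, and let $\iota$ forget the mark. A group $G$ of automorphisms of a marked word $w$ fixes the marked position. Hence $Uw/G$ is isomorphic either to $j$ or to $j\hot i$, where $i$ is an orbit arrow of the remaining letters. By (O) and the pushout-product axiom, this is a trivial cofibration. Again the arrows with $\W_t$-lifting functions are exactly the fibrations.

In each case, concatenation is a product on $\W_t\to\W$ with the stated properties, and Proposition \ref{freeprop} applies. Combined with necessity, this also shows that the conditions may be tested on generators.
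\end{proof}

\subsection{Examples}

The verifications below use familiar methods; compare \cite{PS,Ste}.

\begin{cor}\label{ssetcor}
The following admit monoidal algebraic model structures that are symmetric, associative, unital and maximally coherent: simplicial sets with the Kan--Quillen or the Joyal model structure, simplicial modules over a commutative ring, and $\Cat$ with the folk model structure.
\end{cor}

\begin{proof}
We check (O$_t$), beginning with either model structure on simplicial sets. The pushout-product $K\to L$ of a list of monomorphisms is a $G$-equivariant monomorphism, so $K/G\to L/G$ is a monomorphism. Suppose that some entry is trivial. For $G'\leq G$, the map $K^{G'}\to L^{G'}$ is the pushout-product of one entry from each $G'$-orbit of positions, so it is a trivial cofibration.

Use Quillen's small object argument to factor $K\to L$ equivariantly as $K\to L'\to L$, with respect to the maps $G/G'\times j$ for $G'\leq G$ and $j$ a generating trivial cofibration. Fixed points preserve coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms. So $K\to L'$ is a trivial cofibration on all fixed points, and hence $L'\to L$ is a trivial fibration on all fixed points. Equivariant monomorphisms are built from the maps $G/G'\times(\partial\Delta^m\to\Delta^m)$, so $K\to L$ lifts against $L'\to L$ and is a retract of $K\to L'$. Finally, $K/G\to L'/G$ is built from the maps $j$. This proves (O$_t$).

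The free module functor is strong symmetric monoidal and left Quillen. So is the fundamental category functor, for the Joyal model structure. Both therefore preserve orbit arrows. In each case the target has generating sets consisting of images of cofibrations and of trivial cofibrations, so (O$_t$) holds there on generators.
\end{proof}

The levels of coherence are distinguished by chain complexes.

\begin{cor}
Let $\Ch(R)$ be the category of unbounded chain complexes over a commutative ring $R$, with the projective model structure. It always admits an associative, unital, maximally coherent monoidal algebraic model structure. It admits one that is
\begin{enumerate}[\upshape(i)]
\item symmetric, or equivalently one that is symmetric and associative, if and only if $R/2R$ is a projective $R$-module;
\item symmetric and maximally coherent, if and only if $2$ is invertible in $R$;
\item symmetric, associative and maximally coherent, if and only if $R$ is a $\mathbb{Q}$-algebra.
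\end{enumerate}
\end{cor}

\begin{proof}
The first claim is Theorem \ref{existthm}. Let $S^m$ be $R$ in degree $m$, and let $D^m$ have basis $x$ in degree $m$ and $y=dx$. The generators are $S^{m-1}\to D^m$ and $0\to D^m$.

(i) Two copies of $0\to S^1$ have the $\Sigma_2$-orbit arrow $0\to R/2R$, concentrated in degree $2$. This is a cofibration only if $R/2R$ is projective. Conversely, a pushout-product of generators is the inclusion of the span of a subset of a finite basis, and any $G$ permutes the basis and the subset up to sign. The orbit arrow is therefore a degreewise split monomorphism whose cokernel is a bounded complex of sums of copies of $R$ and $R/2R$. It is a cofibration if $R/2R$ is projective.

(ii), (iii) If $|G|$ is invertible in $R$, averaging exhibits an orbit arrow as a retract of the pushout-product. This gives sufficiency. The complex $(D^1\otimes D^1)/\Sigma_2$ has homology $R/2R$ in degree $2$, so (O$_t$) for $2$-groups forces $2$ to be invertible. Given this, for any prime $p$ the complex $(D^2)^{\otimes p}/\Sigma_p$ has basis $x^p,x^{p-1}y$, with $d(x^p)=p\,x^{p-1}y$. It is acyclic only if $p$ is invertible.
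\end{proof}

\section{Accessible model structures}\label{accsec}

A model structure on a locally presentable category is \emph{accessible} if both of its weak factorization systems have accessible functorial factorizations \cite{Ros,GKR}. We call a monoidal algebraic model structure accessible if both of its awfs are. We first characterize the existence of such a structure, and then show that existence can fail.

\subsection{A criterion}

The left factor $C$ of a functorial factorization has a counit $Ci\to i$. A \emph{cloven} left map is an arrow $i$ together with a section of this counit. For an accessible factorization realizing a weak factorization system, the cloven left maps form a locally presentable category, its forgetful functor is cocontinuous, and the image of that functor is exactly the left class \cite[\S2.2]{GKR}.

\begin{lem}\label{clovlem}
Fix an accessible functorial factorization realizing a weak factorization system.
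\begin{enumerate}[\upshape(a)]
\item Every right map has a lifting function against the category of cloven left maps.
\item If $\I$ is a small dense full subcategory of the cloven left maps, then the arrows with $\I$-lifting functions are exactly the right maps.
\end{enumerate}
\end{lem}

\begin{proof}
For a right map $f$, choose a filler $t$ of the counit square $Cf\to f$. Any square from a cloven map $i$ to $f$ gives $i\to Ci\to Cf$. Its codomain component followed by $t$ is a filler, natural in $i$. This proves (a) and half of (b). Every left map is the colimit of a diagram in $\I$, so an arrow with an $\I$-lifting function lifts against every left map.
\end{proof}

By (b), the weak factorization system underlies the awfs generated by $\I$.

\begin{thm}\label{accthm}
For a locally presentable monoidal model category $\M$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The two weak factorization systems have accessible functorial factorizations, with left factors $C_t$ and $C$, that admit natural transformations
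\begin{gather*}
C_ti\to Ci,\qquad Ci\hot Cj\to C(i\hot j),\\
C_ti\hot Cj\to C_t(i\hot j),\qquad Ci\hot C_tj\to C_t(i\hot j)
\end{gather*}
commuting with the counits.
\item $\M$ admits an accessible monoidal algebraic model structure.
\item $\M$ admits an accessible monoidal algebraic model structure that is maximally coherent and associative, and unital if $\one$ is cofibrant.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii). The first transformation in (i) is given by $\xi$. The domains of the other three are naturally coalgebras and map to $i\hot j$ by the product of the counits. These maps factor naturally through the cofree coalgebras on $i\hot j$, which gives (i).

Assume (i). The transformations give a functor from cloven trivial cofibrations to cloven cofibrations, together with a product on it. Choose small dense full subcategories $\I$ of the cloven cofibrations and $\J$ of the cloven trivial cofibrations, and form $\W_t\subset\W$ as in \S\ref{wordssec}.

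Sorting words by their number of letters, and by which letters lie in $\J$, decomposes $\W$ as a disjoint union. Each piece is equivalent to a finite product of copies of $\I$ and $\J$, on which $U$ is isomorphic to an iterated pushout-product. This functor lifts to cloven cofibrations, and it lifts to cloven trivial cofibrations if some factor is $\J$. The piece with no letters, if present, is equivalent to the single cofibration $\emptyset\to\one$. By Lemma \ref{clovlem}(a), trivial fibrations have $\W$-lifting functions and fibrations have $\W_t$-lifting functions. The converses follow from Lemma \ref{clovlem}(b), applied to the one-letter words. Proposition \ref{freeprop} now gives (iii), since the generated awfs are accessible.
\end{proof}

\subsection{A counterexample}

\begin{thm}\label{counterthm}
There is an accessible symmetric monoidal model category $\M$, locally finitely presentable and with cofibrant unit, that admits an algebraic model structure but no monoidal algebraic model structure. Indeed, there is no awfs $(\bC,\bF_t)$ realizing its cofibrations and trivial fibrations for which $\hot$ lifts to a functor $\coalg{\bC}\times\coalg{\bC}\to\coalg{\bC}$.
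\end{thm}

Any such lift has the following consequence. For each morphism $Y\to Z$ of algebraically cofibrant objects, the pushout
\begin{equation}\label{lshape}
(Z\otimes Y)\sqcup_{Y\otimes Y}(Y\otimes Z)
\end{equation}
is a colimit of coalgebras, and so it is cofibrant. We build $\M$ from two categories $\E$ and $\K$. In $\E$, cofibrancy is an inequality between the ranks of trees. In $\K$, a cardinality argument forces every awfs to contain a morphism $Y\to Z$ for which \eqref{lshape} violates this inequality.

\subsubsection*{Trees}
A \emph{tree} is an inverse sequence of sets $X_1\leftarrow X_2\leftarrow\cdots$, pictured with an additional root below $X_1$. Let $\T$ be the category of trees. A node has \emph{rank} $\infty$, greater than every ordinal, if it lies on an infinite branch. Otherwise its rank is $\rho(x)=\sup\{\rho(x')+1\mid x'\text{ is a child of }x\}$. The rank $\rho(X)$ of a tree is the rank of its root.

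We recall the classical fact that there is a map $X\to X'$ if and only if $\rho(X)\leq\rho(X')$. Maps do not decrease ranks. Conversely, if $\rho(x)\leq\rho(x')$, then each child of $x$ has rank at most that of some child of $x'$, so a map can be built level by level. In particular, \emph{of any two trees, one maps to the other}.

For a category $\mathcal{D}$, let $\Fam(\mathcal{D})$ be the category of set-indexed families of objects of $\mathcal{D}$. A morphism is a function between the index sets together with a map from each member to the member indexed by its image.

Coproduct injections in $\Fam(\mathcal{D})$ are closed under retracts. Indeed, they are the maps that are injective on indices and invertible on members, and both properties pass to retracts. Moreover, if $f$ is a retract of a coproduct injection $g$, then the section carries indices outside the image of $f$ to indices outside the image of $g$. So each member of the complement of $f$ is a retract of a member of the complement of $g$.

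\subsubsection*{The category $\E$}
Let $\E=\Fam(\T^3)$. This is a presheaf category, whose colimits are computed levelwise on indices and nodes. Call a triple $(A,B,C)$ of trees \emph{balanced} if there is a map $A\to C$ or a map $B\to C$, or equivalently if $\rho(C)\geq\min(\rho(A),\rho(B))$. Let $\cL_\E$ be the class of coproduct injections whose complement consists of balanced triples.

\begin{lem}\label{Elem}
$\cL_\E$ is the left class of an accessible weak factorization system on $\E$.
\end{lem}

\begin{proof}
Retracts of balanced triples are balanced, so $\cL_\E$ is closed under retracts. Define $DY$ by replacing each member $(A,B,C)$ of $Y$ by the two balanced triples $(A\times C,B,C)$ and $(A,B\times C,C)$, and let $DY\to Y$ be the projection. Any map from a balanced triple to $Y$ factors through $DY$. Hence in the factorization $X\to X\sqcup DY\to Y$, the first map lies in $\cL_\E$ and the second has the right lifting property against $\cL_\E$. The factorization preserves filtered colimits.
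\end{proof}

Define $\boxtimes\colon\Fam(\T)\times\Fam(\T)\to\E$ by
\[(X_p)_p\boxtimes(X'_q)_q=(X_p,\,X'_q,\,X_p\times X'_q)_{(p,q)}.\]
Levelwise this is a cartesian product of sets, so it is cocontinuous in each variable. All the triples that occur are balanced, because one of $X_p$ and $X'_q$ maps to the other. Thus the pushout-product of two coproduct injections lies in $\cL_\E$.

\subsubsection*{The category $\K$}
For a set $P$, let $\Seq(P)$ be the tree whose $n$th level is $(P\times\mathbb{N})^n$. An object $X$ of $\K$ consists of
\begin{itemize}
\item a set $P_X$ of \emph{cells}, and a tree $V_X$ with a map $\Seq(P_X)\to V_X$;
\item for each cell $p$, a tree $X_p$, its \emph{link}, with an \emph{attaching map} $X_p\to V_X$.
\end{itemize}
Morphisms are maps of cells, of the trees $V$ and of links that commute with this structure. Thus $\K$ is a many-sorted finitary variety, and it is locally finitely presentable. The functor $\Lambda\colon\K\to\Fam(\T)$ that takes the family of links has a right adjoint, obtained by letting $V$ be terminal. So $\Lambda$ is cocontinuous.

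Let $\cL_\K$ be the class of maps $i\colon X\to X'$ such that $\Lambda i$ is a coproduct injection and the induced map
\[V_X\sqcup_{\Seq(P_X)}\Seq(P_{X'})\to V_{X'}\]
is invertible. Such a map adds new cells with arbitrary links and enlarges $V$ freely. In particular, a cofibrant object has $V_X=\Seq(P_X)$.

\begin{lem}\label{Klem}
$\cL_\K$ is the left class of an accessible weak factorization system on $\K$.
\end{lem}

\begin{proof}
Both defining conditions are closed under retracts. Factor $X\to Y$ through the object $E$ with
\[P_E=P_X\sqcup P_Y,\qquad V_E=V_X\sqcup_{\Seq(P_X)}\Seq(P_E).\]
The cells from $P_X$ keep their links. A cell $y\in P_Y$ has link $Y_y\times_{V_Y}V_E$, attached by the second projection. Then $X\to E$ lies in $\cL_\K$, and the construction preserves filtered colimits.

Consider a square $(u,v)$ from a map $A\to B$ in $\cL_\K$ to $E\to Y$. Define a filler by $u$ on old cells and their links, and send each new cell $b$ to $v(b)\in P_Y\subset P_E$. The pushout property of $V_B$ then determines a map $V_B\to V_E$ under $V_A$ and over $V_Y$. The pullback property determines a map $B_b\to Y_{v(b)}\times_{V_Y}V_E$ for each new cell $b$. These maps form a filler.
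\end{proof}

Fix an arbitrary awfs on $\K$ with underlying left class $\cL_\K$. Its algebraically cofibrant objects form a category with a terminal object $Z$, the cofibrant replacement of the terminal object of $\K$. For an algebraically cofibrant $Y$, let $S_Y\subset P_Z$ be the image of its cells under the unique coalgebra morphism $Y\to Z$. For $p\in S_Y$, let $Z_p^Y\subset Z_p$ be the union of the images of the links of the cells of $Y$ that lie over $p$.

\begin{lem}\label{jumplem}
There exist an algebraically cofibrant $Y$ and a cell $p\in S_Y$ with $\rho(Z_p^Y)<\rho(Z_p)$.
\end{lem}

\begin{proof}
We first construct, for each tree $T$, a coalgebra that attaches cells along $T$. Let $A_T$ have no cells and $V=T$. Let $B_T$ have one cell, with link $T$, attached by the inclusion into $V=T\sqcup\Seq(*)$. The inclusion $A_T\to B_T$ lies in $\cL_\K$. Factor it with the awfs as $A_T\to E_T\to B_T$, so that the first map is a coalgebra.

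We have $V_{E_T}=T\sqcup\Seq(P_{E_T})$, and $E_T\to B_T$ respects the two summands. Therefore every attaching map of $E_T$ lands in $T$. Also, $E_T\to B_T$ has a section by the lifting property, so some link of $E_T$ has rank at least $\rho(T)$.

Now suppose that the lemma fails, so that $\rho(Z_p^Y)=\rho(Z_p)$ for all $Y$ and all $p\in S_Y$. For a set $S$, let $\kappa(S)$ be the successor of the cardinal $\max(|S|,\aleph_0)$. Call $Y$ \emph{tame} if $\rho(Z_p)<\kappa(S_Y)$ for all $p\in S_Y$. Coproducts of tame coalgebras are tame, and $P_Z$ is a set. Hence there is a tame $Y$ whose image $S=S_Y$ contains the image of every tame coalgebra.

Since $\kappa(S)$ is regular, there is an ordinal $\alpha<\kappa(S)$ that exceeds $\rho(Z_p)$ for all $p\in S$; take $\alpha=0$ if $S$ is empty. There is an injection $\alpha\to S\times\mathbb{N}$, so the strictly decreasing sequences of ordinals below $\alpha$ give a subtree $T\subset\Seq(S)$ of rank $\alpha$. A section of $P_Y\to S$ gives a map $T\to\Seq(P_Y)=V_Y$. Its composite with $V_Y\to V_Z=\Seq(P_Z)$ is the inclusion of $T$.

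Push out the coalgebra $A_T\to E_T$ along the resulting map $A_T\to Y$, and compose with the coalgebra $\emptyset\to Y$. This gives an algebraically cofibrant object $Y'$ with $\Lambda Y'=\Lambda Y\sqcup\Lambda E_T$. The map $Y\to Y'$ is a coalgebra morphism, so $Y'\to Z$ extends $Y\to Z$.

If $p\in S_{Y'}\setminus S$, then all the cells of $Y'$ over $p$ come from $E_T$. So the attaching map of $p$ carries $Z_p^{Y'}$ into $T\subset V_Z$, and
\[\rho(Z_p)=\rho(Z_p^{Y'})\leq\alpha<\kappa(S)\leq\kappa(S_{Y'}).\]
Thus $Y'$ is tame, and so $S_{Y'}=S$. But some cell of $E_T$ has a link of rank at least $\alpha$. Its image is a cell $p\in S$ with $\rho(Z_p)\geq\alpha$, contrary to the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterthm}]
Let $\M=\Set\times\K\times\E$. Writing $S\cdot X$ for a copower, define $(S,X,N)\otimes(S',X',N')$ to be
\[\bigl(S\times S',\ \ S\cdot X'\sqcup S'\cdot X,\ \ S\cdot N'\sqcup S'\cdot N\sqcup(\Lambda X\boxtimes\Lambda X')\sqcup(\Lambda X'\boxtimes\Lambda X)\bigr).\]
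This is a graded product, with the three factors in degrees $0,1,2$ and all higher degrees zero. It is cocontinuous in each variable. The symmetry interchanges the summands in pairs, and the remaining constraints are the canonical isomorphisms for copowers. The coherence axioms may be checked on homogeneous objects, with each argument of degree $0$ equal to the singleton. If more than two other arguments remain, all the products are initial. If at most two remain, the axioms are immediate. Hence $\M$ is a locally finitely presentable closed symmetric monoidal category.

Let every map be a weak equivalence, and let the cofibrations be the maps whose components are an injection, a map in $\cL_\K$ and a map in $\cL_\E$. By Lemmas \ref{Elem} and \ref{Klem}, this is an accessible model structure. It admits an algebraic model structure by Lemma \ref{clovlem}, using the same awfs twice. The unit is cofibrant.

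Each component of a pushout-product is a coproduct of pushout-products of homogeneous parts. The pushout-product of an injection of sets with a cofibration $i$ is a pushout of a copower of $i$. For $i,j\in\cL_\K$, the $\boxtimes$-pushout-product of the coproduct injections $\Lambda i$ and $\Lambda j$ lies in $\cL_\E$. So $\M$ is a monoidal model category.

Suppose that $\hot$ lifts to the coalgebras of some awfs $(\bC,\bF_t)$ realizing the cofibrations and trivial fibrations. Identify $\K$ with the objects of $\M$ whose other two components are initial. This subcategory is closed under colimits, and it contains the domain of every map into it. So the awfs restricts to $\K$. Take $Y\to Z$ and $p$ from Lemma \ref{jumplem}, and put $T=Z_p^Y$. The pushout \eqref{lshape} is cofibrant. Its component in $\E$ has as a summand
\[N=(\Lambda Z\boxtimes\Lambda Y)\sqcup_{\Lambda Y\boxtimes\Lambda Y}(\Lambda Y\boxtimes\Lambda Z),\]
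so every triple in $N$ is balanced.

Choose a cell $c$ of $Y$ over $p$. The indices $(p,c)$, $(c,c)$ and $(c,p)$ are identified in $N$. Let $(A,B,C)$ be the triple at the resulting index. The first of these indices gives a map $Z_p\to A$ and the last gives a map $Z_p\to B$. Hence $\min(\rho(A),\rho(B))\geq\rho(Z_p)$.

The canonical map $N\to\Lambda Z\boxtimes\Lambda Z$ sends this index to $(p,p)$. Every node of $C$ comes from one of the two sides of the pushout, so $C$ maps into the subtree
\[(Z_p\times T)\cup(T\times Z_p)\subset Z_p\times Z_p.\]
The rank of $T$ is an ordinal, since it is less than $\rho(Z_p)$. To a node $(x,x')$ of this subtree, assign the largest rank in $T$ of those of $x,x'$ that belong to $T$. This ordinal strictly decreases from a node to each of its children, and it equals $\rho(T)$ at the root. Therefore
\[\rho(C)\leq\rho(T)<\rho(Z_p)\leq\min(\rho(A),\rho(B)).\]
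So $(A,B,C)$ is not balanced, which is a contradiction.
\end{proof}

\begin{rmk}
The homotopy category of $\M$ is trivial, but this is not essential. The same proof applies to the product of $\M$ with simplicial sets, under the componentwise model and monoidal structures.
\end{rmk}

\end{document}
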